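\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]

\newcommand{\s}{\mathfrak{s}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title[Admissible restrictions of the metaplectic representation]
{Admissible restrictions of the metaplectic representation over a
$p$-adic field: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{22E50}

\keywords{Weil representation, lattice model, anisotropic tori,
compact subgroups, admissibility, momentum map}

\begin{abstract}
Let $\pi$ be the metaplectic representation over a $p$-adic field,
$p\neq2$, and let $S$ be an anisotropic torus of the symplectic group.
Maktouf and Torasso proved that $\pi_{\vert S}$ has finite
multiplicities if and only if the momentum map of $S$ vanishes only at
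the origin, or equivalently is proper. We give a short proof of this
theorem, by finding where the vectors fixed by a small open subgroup
of $S$ are supported in the lattice model. The proof uses no structure
theory of tori and no branching law, and it applies to every compact
Lie subgroup of the symplectic group.
\end{abstract}

\maketitle

\section*{Introduction}

When a unitary representation is restricted to a compact subgroup, the
first thing to decide is whether the multiplicities are finite. For
the Weil representation over a $p$-adic field and an anisotropic
torus, this was settled by Maktouf and Torasso in \cite{MT}. The
purpose of this article is to give a simpler proof of their criterion.

Let $k$ be a finite extension of $\mathbb{Q}_{p}$, $p\neq2$, and let
$(W,\beta)$ be a non-zero symplectic space over $k$. A non-trivial
character $\psi$ of $k$ determines the Weil representation $\pi$ of
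the double cover $Mp(W)$ of $Sp(W)$. An anisotropic torus
$S\subset Sp(W)$ is compact and lifts to $Mp(W)$. It is called
admissible when each of its characters has finite multiplicity in
$\pi$. If $\s$ is its Lie algebra, its momentum map
$\phi:W\rightarrow\s^{*}$ is given by
\begin{equation}\label{eqphi}
\langle\phi(w),X\rangle=-\tfrac{1}{2}\beta(Xw,w)
=\tfrac{1}{2}\beta(w,Xw),\quad w\in W,\ X\in\s.
\end{equation}
The criterion \cite[Theorem 3.1]{MT} is the equivalence of four
conditions:

\smallskip
(i) $S$ is admissible,

(ii) $\phi^{-1}(0)=\{0\}$,

(iii) $\phi:W\rightarrow\s^{*}$ is proper,

(iv) $\phi:W\smallsetminus\{0\}\rightarrow\phi(W\smallsetminus\{0\})$
is proper.
\smallskip

Over the real numbers the corresponding statement is classical. One
diagonalizes $\pi$ under a compact maximal torus containing $S$, and
each condition says that the weights of $S$ in $W\simeq\mathbb{C}^{r}$
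lie in an open half-space (see the introduction of \cite{MT}). For
compact subgroups of general real reductive groups there is a
criterion due to Kobayashi, which also involves a momentum map (see
\cite{Ko}).

In the $p$-adic case, the only earlier proof known to us is the one in
\cite[Sections 2 and 3]{MT}. It too goes through a maximal torus. It
decomposes $W$ under $S$, treats separately the summands with stable
Lagrangian subspaces, and embeds $S$ in a product of norm one groups
of quadratic extensions. It then takes from Yang \cite{Ya} the list of
the characters of these groups which occur in the Weil representation,
in the ramified and the unramified case, and compares their conductors
with the values of $\phi$.

The proof below needs none of these steps. Admissibility means that
the vectors fixed by any small open subgroup $U=\exp\mathfrak{u}$ of
$S$ form a finite dimensional space. As $U$ is small, it stabilizes a
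self-dual lattice $A$ chosen without regard to $S$, and in the
corresponding lattice model it acts on functions on $W$ by change of
variable. Proposition \ref{prsupp} says that some $U$-invariant vector
is non-zero at $w$ if and only if
\begin{equation*}
\langle\phi(w),X\rangle\mbox{ is integral for all }X\in\mathfrak{u}
\mbox{ such that }Xw\in A.
\end{equation*}
If $\phi$ vanishes on a line, this condition holds along the whole
line, which gives infinitely many independent invariant vectors. If
not, $\Vert\phi(w)\Vert$ grows like $\Vert w\Vert^{2}$, whereas for
large $w$ the condition forces $\Vert\phi(w)\Vert\leq\Vert w\Vert$.
The invariant vectors are then supported in a fixed ball, and they
form a finite dimensional space. Commutativity plays no role, so we
prove the criterion for every compact Lie subgroup of $Sp(W)$ (Theorem
\ref{theomain}).

The tools are not new. The lattice model is described in
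\cite[chapitre 2]{MVW}, and it was used in \cite{Pr}, \cite{Ya} and
\cite{MT16} to decompose $\pi$ under particular compact subgroups. The
idea of constraining the support of a vector by means of the
stabilizers of the cosets $w+A$ comes from the work of Howe and
Waldspurger on the theta correspondence (\cite[chapitre 5]{MVW},
\cite{Wa}). For dual pairs, lattice models are combined with momentum
maps in \cite{LMS}, among other places. The passage to small open
subgroups, and the homogeneity argument relating (ii), (iii) and (iv),
are already in \cite[Propositions 3.3 and 3.4]{MT}; we prove both
again. What we add is that the support condition alone gives the
equivalence of (i) and (ii).

Section \ref{1} fixes the notation and states the standard facts we
use. Section \ref{2} establishes the support condition, and Section
\ref{3} deduces the theorem. We do not consider the separate results
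of \cite[Sections 4 and 5]{MT} on subtori of maximal irreducible tori
and their multiplicities.

\section{Generalities}\label{1}

\subsection{}\label{1.1}
We write $\cO$ for the ring of integers of $k$, $\varpi$ for a
uniformizer and $q$ for the order of the residue field, and we take
$\vert\varpi\vert=q^{-1}$. Since $p\neq2$, we have $2\in\cO^{\times}$.

For $t\in k^{\times}$, replacing $\psi$ by $x\mapsto\psi(tx)$ and
$\beta$ by $t^{-1}\beta$ changes neither $Sp(W)$ nor $\pi$, and
multiplies $\phi$ by $t^{-1}$. We may therefore assume that, for
$x\in k$,
\begin{equation}\label{eqpsi}
\psi(x\cO)=\{1\}\Longleftrightarrow x\in\cO.
\end{equation}

Fix a symplectic basis of $W$, and let $\Vert w\Vert$ be the largest
absolute value of the coordinates of $w$. The unit ball $A$ of this
ultrametric norm is a self-dual lattice: $w\in A$ if and only if
$\beta(w,A)\subset\cO$. Endomorphisms of $W$ are given the operator
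norm.

\subsection{}\label{1.2}
We recall the lattice model \cite[chapitre 2, II.8]{MVW}. Let $\cH$ be
the Hilbert space of square integrable functions
$f:W\rightarrow\mathbb{C}$ such that
\begin{equation}\label{eqmodel}
f(w+a)=\psi(\tfrac{1}{2}\beta(w,a))f(w),\quad w\in W,\ a\in A.
\end{equation}
On each coset of $A$, such a function is determined by its value at
one point. We denote by $e_{w}$ the element of $\cH$ with support
$w+A$ such that $e_{w}(w)=1$.

The operators $\rho(v)f(w)=\psi(\frac{1}{2}\beta(w,v))f(w+v)$,
$v\in W$, realize on $\cH$ the irreducible unitary representation of
the Heisenberg group with central character $\psi$. If
$\tilde{g}\in Mp(W)$ lies above $g\in Sp(W)$, then $\pi(\tilde{g})$ is
characterized up to a scalar by the relations
$\pi(\tilde{g})\rho(v)=\rho(gv)\pi(\tilde{g})$. When $gA=A$, the
operator
\begin{equation*}
\lambda(g)f(w)=f(g^{-1}w)
\end{equation*}
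satisfies the same relations, so $\pi(\tilde{g})$ is a scalar multiple
of $\lambda(g)$.

\subsection{}\label{1.3}
From now on, $S$ is any compact Lie subgroup over $k$ of $Sp(W)$, for
instance the group of $k$-points of an anisotropic torus. Its Lie
algebra is $\s$, and $\phi$ is defined by \eqref{eqphi}. As for any
Lie subgroup of $GL(W)$, the exponential series maps every
sufficiently small neighbourhood of $0$ in $\s$ onto a neighbourhood
of $1$ in $S$ \cite[chapitre III, \S\S\,4 and 7]{Bo}.

The metaplectic cover splits over every compact subgroup of $Sp(W)$
\cite[Section 4]{MT16}. We choose any continuous splitting over $S$,
and use it to view $\pi$ as a representation of $S$.

\section{Restriction of the Weil representation to small congruence
subgroups}\label{2}

\subsection{}\label{2.1}
The following lemma shows how the momentum map enters the lattice
model.

\begin{lem}\label{lemexp}
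Let $X\in\s$ with $\Vert X\Vert\leq\vert p\vert$. Then $s=\exp X$
converges, and for every $w\in W$:

(i) $\Vert sw-w\Vert=\Vert Xw\Vert$;

(ii) if $Xw\in A$, then $f(sw)=\psi(\langle\phi(w),X\rangle)f(w)$ for
all $f\in\cH$.
\end{lem}

\begin{proof}
For $n\geq2$, the exponent of $p$ in $n!$ is an integer at most
$\frac{n-1}{p-1}\leq\frac{n-1}{2}$, hence at most $n-2$. So the series
$R=\sum_{n\geq2}X^{n-2}/n!$ converges, $\Vert R\Vert\leq1$, and
\begin{equation*}
sw-w=Xw+XRXw.
\end{equation*}
As $\Vert XRXw\Vert\leq\vert p\vert\,\Vert Xw\Vert$, this gives (i).

If $Xw\in A$, then $a=sw-w\in A$. Since $X$ is skew for $\beta$,
\begin{equation*}
\tfrac{1}{2}\beta(w,a)=\langle\phi(w),X\rangle-\tfrac{1}{2}\beta(Xw,RXw).
\end{equation*}
The last term is in $\cO$, because $Xw$ and $RXw$ are in $A$. Now (ii)
follows from \eqref{eqmodel}.
\end{proof}

\subsection{}\label{2.2}
Let $\s_{0}$ be the unit ball of $\s$. For an integer $j\geq1$, put
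\begin{equation*}
\s_{j}=\varpi^{j}\s_{0},\qquad
S_{j}=\{s\in S\mid\Vert s-1\Vert\leq q^{-j}\}.
\end{equation*}
The $S_{j}$ are open subgroups of $S$ which stabilize $A$, and they
form a basis of neighbourhoods of $1$.

\begin{lem}\label{lemsmall}
There is an integer $j_{0}$, with $q^{-j_{0}}\leq\vert p\vert$, such
that for all $j\geq j_{0}$ we have $S_{j}=\exp\s_{j}$ and
$\pi_{\vert S_{j}}=\lambda_{\vert S_{j}}$.
\end{lem}

\begin{proof}
By paragraph \ref{1.3}, $\exp$ maps a small ball around $0$ in $\s$
onto a neighbourhood of $1$ in $S$. On this ball
$\Vert\exp X-1\Vert=\Vert X\Vert$, by Lemma \ref{lemexp} (i). Hence
$S_{j}=\exp\s_{j}$ for large $j$.

By paragraph \ref{1.2}, $\pi(s)=\eta(s)\lambda(s)$ for a character
$\eta$ of $S_{1}$. It is continuous, since $\pi(s)e_{0}=\eta(s)e_{0}$,
and so it is trivial on $S_{j}$ for large $j$.
\end{proof}

\subsection{}\label{2.3}
Let $\cH^{S_{j}}$ be the space of vectors fixed by $\pi(S_{j})$. For
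$j\geq j_{0}$, it consists of the $f\in\cH$ such that $f(sw)=f(w)$ for
all $s\in S_{j}$ and $w\in W$.

\begin{pr}\label{prsupp}
For $j\geq j_{0}$ and $w\in W$, the following are equivalent:

a) there exists $f\in\cH^{S_{j}}$ with $f(w)\neq0$;

b) $\langle\phi(w),X\rangle\in\cO$ for every $X\in\s_{j}$ such that
$Xw\in A$.

\noindent
When they hold, $f$ can be chosen with compact support.
\end{pr}

\begin{proof}
Assume a), and let $X\in\s_{j}$ with $Xw\in A$. For $t\in\cO$, Lemma
\ref{lemexp} (ii) applied to $tX$ gives
\begin{equation*}
f(w)=f(\exp(tX)w)=\psi(t\langle\phi(w),X\rangle)f(w).
\end{equation*}
Hence $\langle\phi(w),X\rangle\in\cO$, by \eqref{eqpsi}.

Assume b), and average $e_{w}$ with respect to a Haar measure on
$S_{j}$:
\begin{equation*}
f(v)=\int_{S_{j}}e_{w}(sv)\,\mathrm{d}s,\quad v\in W.
\end{equation*}
This function belongs to $\cH^{S_{j}}$ and is supported in the compact
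set $S_{j}(w+A)$. To compute $f(w)$, write $s\in S_{j}$ as $\exp X$
with $X\in\s_{j}$. If $sw-w\notin A$, then $e_{w}(sw)=0$. If
$sw-w\in A$, then Lemma \ref{lemexp} and b) give $Xw\in A$ and
$e_{w}(sw)=\psi(\langle\phi(w),X\rangle)=1$. So $f(w)$ is the measure
of the non-empty open set $\{s\in S_{j}\mid sw-w\in A\}$, which is
positive.
\end{proof}

\section{Momentum map and admissibility of compact subgroups}\label{3}

\subsection{}\label{3.1}
Since $S$ is compact, $\pi_{\vert S}$ is a Hilbert sum
$\oplus_{\tau}m(\tau)\tau$, where $\tau$ runs over the classes of
irreducible unitary representations of $S$ and
$m(\tau)\in\mathbb{N}\cup\{\infty\}$. For a torus, the $\tau$ are the
unitary characters.

\begin{defi}
The group $S$ is admissible if every $m(\tau)$ is finite.
\end{defi}

\begin{theo}\label{theomain}
Let $S\subset Sp(W)$ be an anisotropic torus or, more generally, a
compact Lie subgroup over $k$, and let $\phi$ be its momentum map. The
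four conditions below are equivalent:

(i) $S$ is admissible,

(ii) $\phi^{-1}(0)=\{0\}$,

(iii) $\phi:W\rightarrow\s^{*}$ is proper,

(iv) $\phi:W\smallsetminus\{0\}\rightarrow\phi(W\smallsetminus\{0\})$
is proper.
\end{theo}

After restating (i) in terms of invariant vectors, we show that the
other three conditions fail when (ii) fails, and hold when (ii) holds.

\subsection{}\label{3.2}

\begin{lem}\label{lemadm}
The group $S$ is admissible if and only if $\cH^{S_{j}}$ is finite
dimensional for every $j\geq j_{0}$.
\end{lem}

\begin{proof}
We have $\dim\cH^{S_{j}}=\sum m(\tau)\dim\tau^{S_{j}}$, the sum being
over the $\tau$ with $\tau^{S_{j}}\neq0$. These are finite in number,
because they occur in the finite dimensional representation
$\mathbb{C}[S/S_{j}]$. Moreover, each $\tau$ appears in the sum for
large $j$, because $S$ is profinite and so $\ker\tau$ is open.
\end{proof}

\subsection{}\label{3.3}

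\begin{pr}\label{prno}
If $\phi(w)=0$ for some $w\neq0$, then conditions (i), (iii) and (iv)
all fail.
\end{pr}

\begin{proof}
As $\phi(tw)=t^{2}\phi(w)$, the fibre of $\phi$ over $0$ contains the
unbounded subset $k^{\times}w$ of $W\smallsetminus\{0\}$. This rules
out (iii) and (iv).

Let $j\geq j_{0}$. Every $v\in k^{\times}w$ satisfies condition b) of
Proposition \ref{prsupp}, so there is a compactly supported
$f_{v}\in\cH^{S_{j}}$ with $f_{v}(v)\neq0$. If the $f_{v}$ were linear
combinations of finitely many of them, they would all vanish outside
one bounded set. This is impossible, since $k^{\times}w$ is unbounded.
Hence $\dim\cH^{S_{j}}=\infty$, and (i) fails by Lemma \ref{lemadm}.
\end{proof}

\subsection{}\label{3.4}
We give $\s^{*}$ the norm
$\Vert\xi\Vert=\max_{X\in\s_{0}}\vert\langle\xi,X\rangle\vert$.

\begin{pr}\label{pryes}
If $\phi^{-1}(0)=\{0\}$, then conditions (i), (iii) and (iv) all hold.
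\end{pr}

\begin{proof}
The continuous function $\Vert\phi\Vert$ has a minimum $c>0$ on the
compact set $\{w\in W\mid\Vert w\Vert=1\}$. By homogeneity,
\begin{equation}\label{eqgrowth}
\Vert\phi(w)\Vert\geq c\Vert w\Vert^{2},\quad w\in W.
\end{equation}
So the inverse image of a compact set $C\subset\s^{*}$ is closed and
bounded, which proves (iii). If $C\subset\phi(W\smallsetminus\{0\})$,
then $0\notin C$ and the compact set $\phi^{-1}(C)$ lies in
$W\smallsetminus\{0\}$. This proves (iv).

Now let $j\geq j_{0}$ and $f\in\cH^{S_{j}}$. Suppose that $f(w)\neq0$
and $\Vert w\Vert=q^{n}$ with $n\geq j$. For every $X\in\s_{0}$, we
have $\varpi^{n}X\in\s_{j}$ and $\varpi^{n}Xw\in A$. Proposition
\ref{prsupp} then gives $\varpi^{n}\langle\phi(w),X\rangle\in\cO$,
that is
\begin{equation*}
\Vert\phi(w)\Vert\leq\Vert w\Vert.
\end{equation*}
Comparing with \eqref{eqgrowth}, we get $\Vert w\Vert\leq c^{-1}$.

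Every element of $\cH^{S_{j}}$ is therefore supported in the ball of
radius $\max(q^{j},c^{-1})$. This ball is a finite union of cosets of
$A$, so $\cH^{S_{j}}$ is finite dimensional by \eqref{eqmodel}. Lemma
\ref{lemadm} gives (i).
\end{proof}

Propositions \ref{prno} and \ref{pryes} together prove Theorem
\ref{theomain}.

\end{document}
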